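\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\mo{^{-1}}
\newcommand\vp{\varphi}
\newcommand\seq{\subseteq}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\CF{\mathfrak C[\mathcal F]}
\newcommand\id[1]{\mathit{id}_{#1}}
\newcommand\conv{^{\smallsmile}}
\newcommand\ident{1\textnormal{'}}

\begin{document}

\title{A short proof of the Coset Semi-frame Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'eka and Givant construct algebras of binary relations from systems
of groups, quotient isomorphisms, and cosets. They prove that, under four
\emph{coset conditions}, the algebra of a semi-frame is a complete and
atomic measurable relation algebra. Their proof translates four axioms,
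one at a time, into equations between cosets.

A short proof is given here. When relative multiplication is written as a
crossed product, the associative law takes three lines, and the cycle law
and the second involution law can be deduced from it. The argument also
shows that the four coset conditions amount to one cocycle identity and a
normalization. The non-representability of the Andr\'eka--Givant example
is obtained by adding ten linear equations modulo two.
\end{abstract}

\maketitle

\section{Introduction}

Givant \cite{giv} calls an atom $x\le\ident$ of a relation algebra
\emph{measurable} when its square $x;1;x$ is a sum of \emph{functional}
elements, meaning elements $f$ with $f\conv;f\le\ident$. The
\emph{measure} of $x$ counts the non-zero functional elements under the
square, and the algebra is \emph{measurable} when its measurable atoms sum
to $\ident$. The Coset Semi-frame Theorem of Andr\'eka and Givant
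\cite[Theorem 4.2]{ag} produces such algebras from systems of groups. Some
of them are not representable \cite[Theorem 5.2]{ag}, and up to
isomorphism every complete and atomic measurable relation algebra is among
them \cite{ga}. The program is surveyed in \cite{ga02}.

This paper gives new proofs of these two theorems of \cite{ag}, with no
added hypotheses. The only earlier proof of the first that we know is the
original one; the later papers \cite{agn} and \cite{gav} quote the result.
That proof rests on three long and separate coset computations, for the
cycle law, the second involution law, and the associative law. Here the
first two are eliminated. The key observation is that if $a$, $b$, $c$ are
atoms with $c\le a;b$, then both sides of the inequality
\[a\conv;c\le(a\conv;a);b\]
are given by single cosets of the same subgroup. They are therefore equal,
and so $b\le a\conv;c$. Thus associativity yields the cycle law, and the
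second involution law then follows formally. The remaining computation
becomes short once each quotient isomorphism is replaced by a
multiplicative map defined on \emph{all} subsets of a group, since no
domains then have to be checked. As a by-product, the coset condition for
the second involution law is seen to be redundant.

For the second theorem, we choose coordinates in which all the quotient
isomorphisms of the example are identity maps. Its coset conditions can
then be read off, without the reductions in \cite[4.4--4.8]{ag}, and
non-representability becomes a parity count.

Several ingredients are borrowed. The construction and the example are
those of \cite{giv} and \cite{ag}, and atoms are indexed by cosets as in
\cite{agn}. The associativity computation is the classical one for
Schreier's factor systems \cite{sch}; see \cite{mow} for groupoids. It
uses a commutation rule that is a form of \cite[Lemma 3.6]{ag}. The value
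of $a\conv;a$ for an atom $a$ is recorded in \cite[Section 2]{gav}. That
the second involution law follows from the other axioms, when relative
multiplication distributes on both sides, is due to Andr\'eka, Givant,
Jipsen, and N\'emeti \cite{agjn}.

The second section recalls the construction. The third verifies the four
non-trivial axioms, and the fourth contains the main theorem and its
converse. The example occupies the fifth section. Nothing is assumed
beyond elementary group theory; in particular, the borrowed facts just
listed are proved where they are needed. The books \cite{hh} and \cite{ma}
provide background on relation algebras.

\section{Group triples}

With the numbering of \cite{ag}, a \emph{relation algebra} is a Boolean
algebra with operations $;$ and ${}\conv$ and a constant $\ident$ that
obey the following laws.
\begin{enumerate}
\item[(R4)] $r;(s;t)=(r;s);t$ \quad(associative law).
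\item[(R5)] $r;\ident=r$ \quad(identity law).
\item[(R6)] $(r\conv)\conv=r$.
\item[(R7)] $(r;s)\conv=s\conv;r\conv$ \quad(second involution law).
\item[(R8)] $(r+s);t=r;t+s;t$.
\item[(R9)] $(r+s)\conv=r\conv+s\conv$.
\item[(R11)] If $(r;s)\cdot t=0$, then $(r\conv;t)\cdot s=0$
\quad(cycle law).
\end{enumerate}

Let $\E$ be an equivalence relation on a set $I$. Indices that occur
together are tacitly assumed to be $\E$-equivalent. A \emph{group triple}
$\F=(G,\vp,C)$ consists of pairwise disjoint groups $G_x$ with identity
elements $e_x$, isomorphisms
\[\vp_{xy}\colon G_x/H_{xy}\to G_y/K_{xy}\]
between quotient groups, and cosets $C_{xyz}$ of the normal subgroups
$H_{xy}H_{xz}$ in $G_x$. Products and inverses of subsets of a group are
formed elementwise. If $X$ is a union of cosets of $H_{xy}$, then
$\vp_{xy}[X]$ is the union of the images of these cosets.

\begin{df}
The triple $\F$ is a \emph{pre-semi-frame} if, for all indices,
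\begin{enumerate}
\item[(S1)] $H_{xx}=\{e_x\}$ and $\vp_{xx}$ is the identity map,
\item[(S2)] $\vp_{yx}=\vp_{xy}\mo$, so that $K_{xy}=H_{yx}$,
\item[(S3)] $\vp_{xy}[H_{xy}H_{xz}]=H_{yx}H_{yz}$.
\end{enumerate}
A \emph{semi-frame} is a pre-semi-frame in which
\begin{enumerate}
\item[(S4)] $\vp_{yz}[\vp_{xy}[D]]=\vp_{xz}[C_{xyz}\mo DC_{xyz}]$ for
every coset $D$ of $H_{xy}H_{xz}$.
\end{enumerate}
The \emph{coset conditions} require that, for all indices,
\begin{enumerate}
\item[(C1)] $C_{xyy}=H_{xy}$,
\item[(C2)] $\vp_{xz}[C_{xyz}]=C_{zyx}\mo$,
\item[(C3)] $\vp_{xy}[C_{xyz}]=C_{yxz}\mo$,
\item[(C4)] $C_{xyz}C_{xzw}=\vp_{yx}[C_{yzw}H_{yx}]\,C_{xyw}$.
\end{enumerate}
\end{df}

Of the coset conditions we shall use only (C4) and the normalization
\begin{enumerate}
\item[(C0)] $C_{xyx}=H_{xy}$.
\end{enumerate}
The latter follows from (C3) and (C1), which give
$\vp_{xy}[C_{xyx}]=C_{yxx}\mo=H_{yx}$.

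From now on, $\F$ is a pre-semi-frame. For a coset $X$ of $H_{xy}$, put
\[R_{xy}(X)=\bigcup\{D\times\vp_{xy}[DX]:D\in G_x/H_{xy}\}.\]
These relations are non-empty. They partition $G_x\times G_y$, because
$(g,h)$ lies in $R_{xy}(X)$ exactly when $X=g\mo\vp_{yx}[hH_{yx}]$. Hence
they are the atoms of a complete and atomic Boolean algebra $A$, whose
elements are their unions and whose unit is
\[E=\bigcup\{G_x\times G_y:(x,y)\in\E\}.\]
When $X$ is a union of cosets of $H_{xy}$, write $R_{xy}(X)$ for the union
of the corresponding atoms. Then $R_{xy}(X)\seq R_{xy}(X')$ if and only if
$X\seq X'$.

By (S1), $R_{xx}(\{e_x\})$ is the identity relation $\id{G_x}$, so $A$
contains the identity relation $\id U$ on $U=\bigcup_xG_x$. If $D$ and $X$
are cosets of $H_{xy}$ and $D'=\vp_{xy}[DX]$, then
$D=\vp_{yx}[D'\vp_{xy}[X\mo]]$. Consequently
\begin{equation}\label{conv}
R_{xy}(X)\mo=R_{yx}(\vp_{xy}[X\mo]),
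\end{equation}
and $A$ is closed under converse.

\begin{df}
The product of two atoms with matching inner indices is
\[R_{xy}(X)\otimes R_{yz}(Y)
=R_{xz}\bigl(\vp_{yx}[\vp_{xy}[X]\,Y]\,C_{xyz}\bigr).\]
All other products of atoms are empty, and $\otimes$ is extended to $A$ so
as to preserve arbitrary unions in each argument. The algebra $\CF$ is the
Boolean algebra $A$ with the operations $\otimes$ and ${}\mo$ and the
constant $\id U$.
\end{df}

Laws (R6), (R8), and (R9) hold in $\CF$ by construction.

\section{Coset systems}

For an arbitrary subset $Y$ of $G_y$, define a subset of $G_x$ by
\[\theta_{xy}(Y)=\vp_{yx}[YH_{yx}].\]
This is the union of the values taken on $Y$ by the homomorphism
$h\mapsto\vp_{yx}[hH_{yx}]$ from $G_y$ to $G_x/H_{xy}$. Therefore
$\theta_{xy}$ preserves unions, and
\begin{equation}\label{mult}
\theta_{xy}(YY')=\theta_{xy}(Y)\,\theta_{xy}(Y')
\qquad\text{for all }Y,Y'\seq G_y.
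\end{equation}
By (S1), $\theta_{xx}$ is the identity map. By (S3),
$\theta_{xy}(H_{yz})=H_{xy}H_{xz}$, so $\theta_{xy}$ takes each coset of
$H_{yz}$ to a coset of $H_{xy}H_{xz}$. Condition (C4) now reads
\[C_{xyz}C_{xzw}=\theta_{xy}(C_{yzw})\,C_{xyw}.\]

\begin{lm}[Crossed Product Lemma]\label{L:cross}
If $X$ and $Y$ are unions of cosets of $H_{xy}$ and $H_{yz}$ respectively,
then
\begin{equation}\label{prod}
R_{xy}(X)\otimes R_{yz}(Y)=R_{xz}\bigl(X\,\theta_{xy}(Y)\,C_{xyz}\bigr).
\end{equation}
If $X$ and $Y$ are single cosets, then $X\theta_{xy}(Y)C_{xyz}$ is a
single coset of $H_{xy}H_{xz}$. If $\F$ is a semi-frame, then
\begin{equation}\label{comm}
C_{xyz}\,\theta_{xz}(Z)=\theta_{xy}(\theta_{yz}(Z))\,C_{xyz}
\qquad\text{for all }Z\seq G_z.
\end{equation}
\end{lm}

\begin{proof}
Both sides of \eqref{prod} preserve unions, so let $X$ and $Y$ be single
cosets. Then
\[\vp_{yx}[\vp_{xy}[X]\,Y]=\theta_{xy}(\vp_{xy}[X]\,Y)=X\theta_{xy}(Y)\]
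by \eqref{mult}, and this is a coset of $H_{xy}H_{xz}$, as is $C_{xyz}$.
The first two assertions follow.

For \eqref{comm} we may likewise take $Z$ to be a singleton. Write
$C=C_{xyz}$ and $D=\theta_{xy}(\theta_{yz}(Z))$. Then $D$ is a coset of
$H_{xy}H_{xz}$, and
\[Z\seq\vp_{yz}[\vp_{xy}[D]]=\vp_{xz}[C\mo DC],\]
by the definition of $D$ and (S4). Hence $\theta_{xz}(Z)\seq C\mo DC$, and
so $C\theta_{xz}(Z)\seq DC$. The two sides are cosets of $H_{xy}H_{xz}$,
so they are equal.
\end{proof}

\begin{lm}[Identity Law]\label{L:id}
If \textup{(C0)} and \textup{(C4)} hold, then $C_{xyy}=C_{xxy}=H_{xy}$,
and $\id U$ is a two-sided identity element for $\otimes$.
\end{lm}

\begin{proof}
By (C0), $C_{xxx}=\{e_x\}$ for all $x$. Applied to $(x,y,y,y)$ and to
$(x,x,x,y)$, condition (C4) therefore says that $C_{xyy}$ and $C_{xxy}$
are idempotent elements of the group $G_x/H_{xy}$. Thus both equal
$H_{xy}$. Now \eqref{prod} gives
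\[R_{xy}(X)\otimes\id{G_y}=R_{xy}(X)=\id{G_x}\otimes R_{xy}(X),\]
and the other products of $R_{xy}(X)$ with atoms below $\id U$ are empty.
\end{proof}

For the rest of this section, $\F$ is a semi-frame satisfying (C0) and
(C4).

\begin{lm}[Associative Law]\label{L:assoc}
The operation $\otimes$ is associative.
\end{lm}

\begin{proof}
Since $\otimes$ preserves unions, it is enough to consider three atoms.
Both of their products are empty unless the atoms have the form
$R_{xy}(X)$, $R_{yz}(Y)$, $R_{zw}(Z)$. In that case, by \eqref{prod}, the
two products are the values of $R_{xw}$ on the first and last of the sets
\begin{align*}
X\,\theta_{xy}(Y)\,C_{xyz}\,\theta_{xz}(Z)\,C_{xzw}
&=X\,\theta_{xy}(Y)\,\theta_{xy}(\theta_{yz}(Z))\,C_{xyz}\,C_{xzw}\\
&=X\,\theta_{xy}(Y)\,\theta_{xy}(\theta_{yz}(Z))\,
  \theta_{xy}(C_{yzw})\,C_{xyw}\\
&=X\,\theta_{xy}\bigl(Y\,\theta_{yz}(Z)\,C_{yzw}\bigr)\,C_{xyw}.
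\end{align*}
The three equalities are \eqref{comm}, (C4), and \eqref{mult}.
\end{proof}

\begin{lm}[Cycle Law]\label{L:cycle}
For $r,s,t$ in $A$, the relation $r\otimes s$ meets $t$ if and only if
$r\mo\otimes t$ meets $s$.
\end{lm}

\begin{proof}
One implication suffices, since $r$ may be replaced by $r\mo$. If
$r\otimes s$ meets $t$, then there are atoms
\[a=R_{xy}(X)\seq r,\qquad b=R_{yz}(Y)\seq s,\qquad c=R_{xz}(Z)\seq t\]
with $c\seq a\otimes b$. By \eqref{conv}, \eqref{prod}, and (C0),
\[a\mo\otimes a=R_{yy}\bigl(\vp_{xy}[X\mo]\,\vp_{xy}[X]\,C_{yxy}\bigr)
=R_{yy}(H_{yx}).\]
The associative law, \eqref{prod}, and the equation $C_{yyz}=H_{yz}$ now
give
\[a\mo\otimes c\seq a\mo\otimes(a\otimes b)=(a\mo\otimes a)\otimes b
=R_{yz}(H_{yx}Y).\]
By Lemma~\ref{L:cross}, the left side is $R_{yz}(D)$ for a single coset
$D$ of $H_{yx}H_{yz}$. The set $H_{yx}Y$ is a coset of the same subgroup,
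and it includes $D$. Hence $D=H_{yx}Y\supseteq Y$, and so
$b\seq a\mo\otimes c\seq r\mo\otimes t$.
\end{proof}

\begin{lm}[Second Involution Law]\label{L:inv}
For $r,s$ in $A$, we have $(r\otimes s)\mo=s\mo\otimes r\mo$.
\end{lm}

\begin{proof}
For every $t$ in $A$, the three preceding lemmas give
\begin{align*}
t\text{ meets }(r\otimes s)\mo
&\iff r\otimes s\otimes t\text{ meets }\id U\\
&\iff s\otimes t\text{ meets }r\mo
\iff t\text{ meets }s\mo\otimes r\mo.
\end{align*}
The two elements therefore lie above the same atoms.
\end{proof}

\section{Coset semi-frames}

Only measurability is now missing from the main theorem.

\begin{theorem}[Coset Semi-frame Theorem]\label{T:main}
Let $\F$ be a semi-frame that satisfies the coset conditions, or just
\textup{(C0)} and \textup{(C4)}. Then $\CF$ is a complete and atomic
measurable relation algebra, with base set $U$ and unit $E$. Its atoms are
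the relations $R_{xy}(X)$ with $(x,y)\in\E$ and $X\in G_x/H_{xy}$. Its
subidentity atoms are the relations $R_{xx}(\{e_x\})=\id{G_x}$, and
$\id{G_x}$ has measure $|G_x|$.
\end{theorem}

\begin{proof}
In Section 2 we saw that the coset conditions imply (C0), that $A$ is a
complete and atomic Boolean algebra with the stated atoms, and that (R6),
(R8), and (R9) hold. Lemmas \ref{L:id}--\ref{L:inv} supply the other four
axioms.

The identity element is the union of the atoms $\id{G_x}$. By
Lemma~\ref{L:id}, the square $\id{G_x}\otimes E\otimes\id{G_x}$ is
$G_x\times G_x$. The elements below it are the relations $R_{xx}(X)$ with
$X\seq G_x$, and
\[R_{xx}(X)\mo\otimes R_{xx}(X)=R_{xx}(X\mo X)\]
by \eqref{conv} and \eqref{prod}. Thus $R_{xx}(X)$ is non-zero and
functional exactly when $X$ is a singleton. There are $|G_x|$ such
elements, and their union is the square.
\end{proof}

It is also shown in \cite[Section 3]{ag} that the hypotheses are
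necessary. This too can be read off from \eqref{prod}.

\begin{theorem}\label{T:equiv}
For a pre-semi-frame $\F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\CF$ is a relation algebra.
\item[(ii)] $\F$ is a semi-frame satisfying \textup{(C1)--(C4)}.
\item[(iii)] $\F$ is a semi-frame satisfying \textup{(C0)} and
\textup{(C4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
It remains to derive (ii) from (i). The atoms $u_{xy}=R_{xy}(H_{xy})$
satisfy
\[u_{xy}\mo=u_{yx}\qquad\text{and}\qquad
u_{xy}\otimes u_{yz}=R_{xz}(C_{xyz}).\]
In view of \eqref{conv} and \eqref{prod}, the identity law for $u_{xy}$
gives (C1), the second involution law for $u_{xy},u_{yz}$ gives (C2), and
the associative law for $u_{xy},u_{yz},u_{zw}$ gives (C4).

Since $u_{yx}\otimes u_{xx}=u_{yx}$, the cycle law shows that
$u_{xy}\otimes u_{yx}$ meets $u_{xx}$. Thus $e_x\in C_{xyx}$, which is
(C0). By Lemma~\ref{L:id}, condition (C4) for $(y,x,y,z)$ now becomes
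$H_{yx}H_{yz}=\vp_{xy}[C_{xyz}]\,C_{yxz}$, which is (C3).

Finally, (C1) and the associative law for $u_{xy},u_{yz},R_{zz}(Z)$ give
\eqref{comm}. Given a coset $D$ of $H_{xy}H_{xz}$, take
$Z=\vp_{yz}[\vp_{xy}[D]]$, a coset of $H_{zx}H_{zy}$ by (S3). Then
\eqref{comm} says that $C_{xyz}\,\vp_{zx}[Z]=DC_{xyz}$, and solving for
$Z$ gives (S4).
\end{proof}

\section{Example}

Let $I=\{1,2,3,4,5\}$ and $\E=I\times I$. For a non-empty proper subset
$S$ of $I$, let $Q_S$ be the additive group of functions
$I\setminus S\to\mathbb Z_2$ modulo the constant functions. It has order
$2^{4-|S|}$. We write $Q_{xy}$ for $Q_{\{x,y\}}$, and so on, allowing
repeated indices. For $S\seq T$, restriction of functions is a
homomorphism from $Q_S$ onto $Q_T$. An equation is said to hold \emph{in}
$Q_T$ if it holds after all its terms have been so restricted.

Put $G_x=Q_x$, and let $H_{xy}$ be the kernel of $Q_x\to Q_{xy}$. For
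$x\in S$, the kernel of $Q_x\to Q_S$ is generated by the characteristic
functions of the points of $S\setminus\{x\}$, so it is
$\sum_{y\in S}H_{xy}$. We use restriction to identify the cosets of this
subgroup with the elements of $Q_S$. In particular, $G_x/H_{xy}$ and
$G_y/H_{yx}$ are both identified with $Q_{xy}$, and we let $\vp_{xy}$ be
the identity map of $Q_{xy}$. It induces the identity map of $Q_S$
whenever $x,y\in S$. Hence (S1)--(S3) hold. As the groups are abelian,
(S4) holds for any choice of cosets.

Let $C_{xyz}$ be the coset corresponding to $c_{xyz}\in Q_{xyz}$, where
$c_{xyz}$ is the non-zero element if $\{x,y,z\}=\{1,2,3\}$, and is zero
otherwise. Call the resulting semi-frame $\F$.

\begin{theorem}\label{T:ex}
The algebra $\CF$ is a finite measurable relation algebra that has no
representation as a set relation algebra.
\end{theorem}

\begin{proof}
Condition (C0) is clear, and (C4) says that
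\[c_{xyz}+c_{xzw}+c_{yzw}+c_{xyw}=0\quad\text{in }Q_{xyzw}.\]
If the four indices are distinct, this group is trivial. If two of them
coincide, then the two terms involving both are zero and the other two
terms are equal. So Theorem~\ref{T:main} applies.

Suppose that $\rho$ is a representation of $\CF$. As in \cite{ag}, we
first extract a compatible system of atoms. The product
$u_{12}\otimes u_{23}\otimes u_{34}\otimes u_{45}$ of the atoms
$u_{xy}=R_{xy}(H_{xy})$ is non-empty by \eqref{prod}. Hence there are
points $v_1,\dots,v_5$ with $(v_x,v_{x+1})\in\rho(u_{x,x+1})$ for $x<5$.
For $x<y$, the pair $(v_x,v_y)$ then lies in $\rho(G_x\times G_y)$. Since
the algebra is finite, it lies in $\rho(R_{xy}(a_{xy}))$ for some
$a_{xy}\in Q_{xy}$. For $x<y<z$, the pair $(v_x,v_z)$ shows that the atom
$R_{xz}(a_{xz})$ meets $R_{xy}(a_{xy})\otimes R_{yz}(a_{yz})$. By
\eqref{prod}, this means that
\begin{equation}\label{tri}
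a_{xy}+a_{yz}+a_{xz}=c_{xyz}\quad\text{in }Q_{xyz}.
\end{equation}

Identify each of these ten groups $Q_{xyz}$ with $\mathbb Z_2$ by sending
a function to the sum of its two values, and add the ten equations
\eqref{tri}. The right sides add up to $1$. On the left, $a_{xy}$ is
represented by a function on three points, with values $p,q,r$, say. It
occurs in three equations, each of which omits one of these points, so it
contributes
\[(q+r)+(p+r)+(p+q)=0.\]
Thus $0=1$, a contradiction.
\end{proof}

This algebra is isomorphic to the one in \cite[Section 5]{ag}. There, each
group is a copy of $\mathbb Z_2^3$, and its four subgroups $H_{xy}$ with
$y\ne x$ are generated, in some order, by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$,
and $(1,1,1)$. Sending the characteristic function of $y$ to the generator
of $H_{xy}$ identifies $Q_x$ with that group. The maps $\vp_{xy}$ agree
because (S3) determines them: the three non-zero elements of $G_x/H_{xy}$
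come from the three other subgroups $H_{xz}$. In both constructions, the
non-identity cosets $C_{xyz}$ are those indexed by the orderings of one
fixed three-element set.

The proof of Theorem~\ref{T:ex} is unchanged if $\mathbb Z_2$ is replaced
by $\mathbb Z_2^n$ and one non-zero element of $Q_{123}$ is fixed. The
subidentity atoms then have measure $8^n$, so there are infinitely many
pairwise non-isomorphic examples. Examples built from other commutative
groups are given in \cite{agn}.

\end{document}
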